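\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.7in,9.3in},centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
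\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Turing patterns with equal diffusion coefficients: A chaotic mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When all species in a reaction--diffusion system diffuse at the same rate, diffusion cannot destabilize a linearly stable homogeneous state. Such systems are therefore commonly thought unable to form stationary patterns spontaneously. We prove that they can do so robustly if and only if there are at least three species. For three or more species we construct an open set of nonlinearities for which almost every solution, on an interval with no-flux boundary conditions, converges to one stable nonconstant steady state or to its mirror image. In particular, the pattern grows out of arbitrarily weak noise added to any homogeneous state. The final profile of one species can be prescribed at will. The proof combines a hyperbolic attractor of the kinetics with a realization theorem for the period maps of two equally diffusing species.
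\end{abstract}

\section{Introduction}

We study the reaction--diffusion system
\begin{equation}\label{RD}
u_t=u_{xx}+G(u),\qquad u\in\R^n,\quad 0<x<\pi,\qquad u_x(0,t)=u_x(\pi,t)=0,
\end{equation}
in which all species diffuse at the same rate. By a \emph{pattern} we mean a nonconstant steady state. Reflection extends it to a spatially periodic steady state on the line. Turing \cite{Tur} asked whether reaction and diffusion can turn an almost homogeneous mixture into a pattern, with random disturbances as the only trigger. His answer was a stable equilibrium of the kinetics $\dot u=G(u)$ that diffusion makes unstable. This is not available for \eqref{RD}: each eigenvalue $\mu$ of $DG$ at the equilibrium gives the eigenvalues $\mu-j^2$, $j\ge0$, so diffusion only adds stability.

For some nonlinearities much more is true. All patterns are unstable when $n=1$ \cite{Cha,CH,Mat}, and when the system is cooperative \cite{KW}. Beck, Cox, Jones, Latushkin, McQuighan and Sukhtayev \cite{BCJ} used the Maslov index to prove that symmetric pulses are unstable when $G$ is a gradient. Their motivation was the \emph{Turing pattern conjecture}, according to which a Turing pattern can be stable, and so observable, only if the diffusion coefficients differ. They left nongradient nonlinearities open.

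We show that unequal diffusion is needed neither for the stability of a pattern nor for its spontaneous emergence. The second assertion is the main one. A stable pattern that coexists with a stable homogeneous state can be reached from that state only by a large disturbance, and so does not answer Turing's question. In our systems a pattern and its mirror image attract almost every solution, and this survives every small change of $G$. We also find the least number of species for which this can happen, namely three.

We start from an observation of Fujisaka and Yamada \cite{FY} and Pikovsky \cite{Pik}: a homogeneous \emph{chaotic} oscillation is unstable under equal diffusion if its Lyapunov exponent exceeds the slowest diffusive decay rate. In simulations the result is typically time dependent; see, for instance, \cite{CTP}. The task is to make it stationary and to rule out every other outcome. We use two species to amplify the inhomogeneity and shape it into a pattern. A third variable acts as a clock, which drives the other two and stops once the pattern is present.

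Several earlier works weaken the requirement of unequal diffusion. The necessary ratio of diffusivities tends to fall as species are added \cite{HG}, and the mobile species may diffuse equally if others are immobile \cite{MDSM}. With exactly equal coefficients, Vastano, Pearson, Horsthemke and Swinney \cite{VPHS} found steady patterns numerically, after disturbances of finite size. Ninomiya \cite{Nin} gave an example, necessarily outside the linear theory, of an equilibrium destabilized by equal diffusion. We know of no earlier system of the form \eqref{RD} whose typical solutions have been shown to converge to a pattern.

Our method belongs to the tradition of realizing prescribed dynamics by the choice of a nonlinearity \cite{DP}. Section~\ref{s:real} adapts the saturation technique of geometric control theory \cite{AS}, and a limit used there resembles one in \cite{DN}. The clock is kept homogeneous by a variant of the estimate of Conway, Hoff and Smoller \cite{CHS}. Equally diffusing systems with an internal clock also appear in \cite{CR}, where diffusion is used to suppress spatial structure.

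{\bf Notation:} We write $X_n=C([0,\pi];\R^n)$ with the supremum norm, $B_R$ for the open ball of radius $R$ in $X_2$, $\bar u$ for the spatial mean, and $H_t$ for the Neumann heat semigroup. A map is \emph{symmetric} if it commutes with the reflection $\cR u(x)=u(\pi-x)$. The Fr\'echet space of smooth, even, $2\pi$-periodic real functions is $\cE$. Subscripts on such functions denote cosine coefficients, $v=\sum_{j\ge0}v_j\cos jx$, and $\Pi_N$ is the projection onto the space $E_N$ of cosine polynomials of degree at most $N$. A Gaussian measure on $X_n$ may have any mean; it is \emph{nondegenerate} if it has full support.

\subsection{Main results and plan of the paper}

Let $\cG_n$ be the set of $C^1$ maps $G\colon\R^n\to\R^n$ with $\limsup_{|u|\to\infty}\langle G(u),u\rangle/|u|^2<0$. We give it the topology of uniform convergence of $G$ and $DG$. For $G\in\cG_n$, equation \eqref{RD} generates a global semiflow on $X_n$ with an absorbing ball.

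\begin{definition}
A nonlinearity $G\in\cG_n$ \emph{forms patterns spontaneously} if the initial data whose solutions converge to a pattern are dense in $X_n$.
\end{definition}

\begin{theorem}\label{main}
The set of $G\in\cG_n$ that form patterns spontaneously has nonempty interior if and only if $n\ge3$. More precisely:
\begin{itemize}
\item[(i)] If $n\ge3$, then for every $G$ in a nonempty open subset of $\cG_n$, equation \eqref{RD} has a linearly stable pattern $\varphi$ with the following property. The initial data whose solutions converge to $\varphi$ or to $\cR\varphi$ form an open and dense subset of $X_n$, which has full measure for every nondegenerate Gaussian measure.
\item[(ii)] If $n\le2$, then for every $G$ in an open and dense subset of $\cG_n$, a homogeneous equilibrium or periodic orbit attracts a nonempty open set of initial data.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
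For $n=3$, the open set in Theorem~\ref{main}(i) can be chosen to contain a smooth $G$ with any one of the following properties:
\begin{itemize}
\item[(a)] the periodic extension of $\varphi$ is spectrally stable on the whole line;
\item[(b)] the third component of $\varphi$ equals an arbitrarily prescribed function $\psi\in\cE$;
\item[(c)] $G$ is a mass-action vector field on an invariant absorbing ball in the positive orthant.
\end{itemize}
\end{corollary}

For example, $\psi=\cos2jx$ is its own mirror image. With this choice in (b), the third species almost surely converges to exactly these $j$ periods of stripes.

\begin{remark}
The homogeneous state that diffusion destabilizes in our examples is chaotic. By the proof of (ii), kinetics that form patterns spontaneously cannot have a linearly stable equilibrium or limit cycle. Our nonlinearities involve many separated scales, and we make no claim about any particular chemical model or about domains of higher dimension.
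\end{remark}

In Section~\ref{s:real} we show that, away from the states whose first cosine mode vanishes, the period map of two periodically forced species is essentially arbitrary. Section~\ref{s:pattern} supplies a stable two-species pattern that can be recognized from its set of values. In Section~\ref{s:model} we design a period map that carries almost every state to this pattern. In Section~\ref{s:auto} we replace the forcing by a clock and prove the main results.

\section{Period maps: A control approach to equal diffusion}\label{s:real}

Here $w=(v,z)\in\R^2$, and we consider the Neumann problem for
\begin{equation}\label{forced}
w_t=w_{xx}+F(t,w).
\end{equation}

\begin{definition}
A map $X_2\to X_2$ is \emph{realizable in time $\tau$} if on every ball it is a uniform $C^1$ limit of time-$\tau$ maps of \eqref{forced} with $F\in C_c^\infty((0,\tau)\times\R^2;\R^2)$.
\end{definition}

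Realizable maps have bounded, uniformly continuous derivatives on balls. Hence compositions of realizable maps are realizable, with the times added. So are $C^1$ limits, uniform on balls, of maps realizable in a fixed time.

\begin{theorem}\label{real}
Let $\Phi$ be a smooth orientation-preserving diffeomorphism of $\R^2$, and let $\eps>0$. Let $\cQ\colon X_2\to X_2$ be a smooth symmetric map with $\cQ(w)=\Phi\circ w$ whenever $|w_1|\le\eps$. Then $\cQ H_T$ is realizable in time $T$, for every $T>0$.
\end{theorem}

\subsection{An algebra of shears}

A \emph{kick} is a map $w\mapsto\Psi\circ w$, where $\Psi$ is a smooth orientation-preserving diffeomorphism of $\R^2$. On any disc, $\Psi$ is the time-one map of a vector field $f\in C_c^\infty((0,1)\times\R^2;\R^2)$. With $F=\sigma^{-1}f(t/\sigma,w)$ and $t=\sigma s$, equation \eqref{forced} becomes $w_s=\sigma w_{xx}+f(s,w)$. Its solutions and their linearizations obey $C^k$ bounds independent of $\sigma$. So as $\sigma\to0$ the time-$\sigma$ map converges to the kick, together with its derivative, uniformly on compact subsets of $\cE^2$. In particular, $\Psi H_\tau$ is realizable in time $\tau$.

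Fix $\tau>0$. The sets $\cK_C=\{v\in\cE:|v_j|\le Ce^{-\tau j^2/2}\text{ for all }j\}$ are compact and invariant under $H_t$. We topologize smooth maps $S\colon\cE^2\to\cE^2$ by uniform convergence of $S(w)$ and $DS(w)h$ for $w,h$ in compact subsets of the sets $\cK_C\times\cE$. For maps $\cE\to\cE$ we use the sets $\cK_C$ in the same way.

A \emph{word} is a finite composition of operators $H_t$ and kicks that leave $v$ unchanged. Its \emph{duration} is the sum of the times $t$. We call $S$ \emph{instantaneous} if it can be approximated by words of arbitrarily short duration. Limits of instantaneous maps are instantaneous. So are compositions: approximate the outer map first, and then use the continuity of the approximating word.

If $S$ is instantaneous, then $SH_\tau$ is realizable in time $\tau$. Indeed, for $t\le\tau/2$ the operators $H_{\tau-t}$ send any ball into one set $\cK_C^2$. On this set $S$ is approximated by time-$t$ maps of \eqref{forced} with $t$ arbitrarily small.

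Let $\cA$ be the set of smooth maps $P\colon\cE\to\cE$ for which the shear $S_P(v,z)=(v,z+P(v))$ is instantaneous.

\begin{lemma}\label{alg}
The set $\cA$ is a closed algebra under pointwise multiplication. It contains $1$ and $v$, and it is invariant under the operator $\cI$ given by $(\cI P)(v)=\partial_x^2P(v)-DP(v)v_{xx}$.
\end{lemma}

\begin{proof}
The maps $S_1$ and $S_v$ are kicks, $S_PS_Q=S_{P+Q}$, and conjugation by $z\mapsto cz$, $c\ne0$, turns words into words. So $\cA$ is a closed vector space containing $1$ and $v$.

Let $P,Q\in\cA$ and $M_Q(v,z)=(v,e^{Q(v)}z)$. On a compact set where $z>0$, the map $M_Q$ is the conjugate of $S_Q$ by a kick that equals $(v,\log z)$ on a large enough range. We have $M_QS_PM_{-Q}=S_{e^QP}$. On any compact set, all three factors act on positive $z$ once we conjugate by a large translation in $z$. Hence $e^QP\in\cA$, and $PQ=\lim_{c\to0}(e^{cQ}-1)P/c\in\cA$. Finally,
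\[
S_{-P/t}H_tS_{P/t}(v,z)=\Big(H_tv,\;H_tz+\frac{H_tP(v)-P(H_tv)}{t}\Big)
\]
is approximated by words of duration less than $2t$, and converges to $S_{\cI P}(v,z)$ as $t\to0$.
\end{proof}

Call $v\in E_N$ \emph{primitive} if the integers $j\ge1$ with $v_j\neq0$ have greatest common divisor one.

\begin{lemma}\label{shear}
If $P\colon E_N\to E_N$ is smooth and symmetric, and every point of its support is primitive, then $P\Pi_N\in\cA$.
\end{lemma}

\begin{proof}
A \emph{monomial} is a map $v\mapsto v_{k_1}\cdots v_{k_r}\cos lx$. It is an eigenvector of $\cI$ with eigenvalue $\nu=\sum k_i^2-l^2$, which we call its \emph{weight}. It is symmetric exactly when $l\equiv\sum k_i\pmod 2$.

Suppose that $Q\in\cA$ is a finite combination of monomials, or a monomial times $v$, or $v^2$. Expand it in monomials and group them by weight, $Q=\sum_\nu Q_\nu$. We claim that each $Q_\nu$ lies in $\cA$. Because of the Gaussian decay in $\cK_C$, the series $\sum e^{s\nu}Q_\nu$ converges on these sets, together with its derivative in $v$, and is holomorphic in the strip $|\operatorname{Re}s|<\tau/2$. Its $s$-derivatives at $0$ are the maps $\cI^iQ\in\cA$. A continuous linear functional that annihilates $\cA$ therefore annihilates the series throughout the strip. It then annihilates the Fourier coefficients $Q_\nu$ along the imaginary axis. The claim follows from the Hahn--Banach theorem. We refer to it as \emph{splitting}.

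For $j\ge1$, the part of $v^2$ of weight $-2j^2$ is $\frac12\sum_{kk'=j^2}v_kv_{k'}\cos(k+k')x$. Its frequencies $l=k+k'$ are at least $2j$, with equality only for $k=k'=j$. In its square, the terms of frequency $l\pm l'$ have weight $-4j^2\mp2ll'$. Splitting off the weights $4j^2$ and $-12j^2$ gives
\[
v_j^4\in\cA,\qquad v_j^4\cos4jx\in\cA .
\]

Let $I\subset\{1,\dots,N\}$ have greatest common divisor one, and put $q_I=\prod_{j\in I}v_j^4$. Let $\cA_I\supset\cA$ be the algebra of maps $Q$ with $q_I^rQ\in\cA$ for some $r$. Let $J=\{l\in\Z:\cos lx\in\cA_I\}$. If a monomial $M\cos kx$ lies in $\cA_I$ and $l\in J$, then splitting their product gives $M\cos(k\pm l)x\in\cA_I$. Thus $J$ is a group. It contains $4j$ for all $j\in I$, hence it contains $4$.

Splitting $v\cos4x$ and shifting the frequency back by $4$ shows that $v_k\cos kx\in\cA_I$ for every $k\ge0$. For an odd $j\in I$, splitting $(v_j\cos jx)^4$ gives $v_j^4\cos2jx\in\cA_I$. So $2j\in J$, and hence $2\in J$. Now multiply several of the maps $v_k\cos kx$, split off the top frequency, and shift it by an even integer. This shows that every symmetric monomial lies in $\cA_I$.

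The function $g=\sum_Iq_I$ lies in $\cA$ and is positive exactly on the primitive polynomials. By the above, $g^rP'\in\cA$ for every symmetric polynomial map $P'\colon E_N\to E_N$ and all large $r$. On a given ball in $E_N$ we have $P=h(g)P$ for some smooth $h$ that vanishes near $0$. Approximate $P$ in $C^1$ by such a map $P'$, and then approximate $h(s)/s^r$ in $C^1$ by polynomials. The lemma follows since $\cA$ is a closed algebra.
\end{proof}

\subsection{Proof of Theorem~\ref{real}}

Let $\Xi=\Phi^{-1}\cQ-\id$. Since $H_T$ is compact, we may replace $\Xi$ by the $N$th Fej\'er mean of $\Xi\Pi_N$, at the cost of an error in $\cQ H_T$ that tends to zero in $C^1$ on balls. Put $\tau=T/5$ and conjugate the new $\Xi$ by $H_\tau$, which is invertible on $E_N$. It then suffices to realize
\begin{equation}\label{target}
\Phi H_\tau(\id+\Xi\Pi_N)H_{4\tau},
\end{equation}
where $\Xi=(\Xi^v,\Xi^z)\colon E_N^2\to E_N^2$ is smooth and symmetric, and vanishes for $|w_1|\le\eps$.

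We pass information between the species through finitely many frequencies above $N$, which we call \emph{slots}. To \emph{store} a quantity is to add it to the coefficient of an unused slot. The slot is even or odd according to the parity of the quantity under $\cR$. To store it \emph{twice} is to use two slots $l$ and $l+2$. Let $\gamma$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,\eps^2/8]$ and to $1$ on $[\eps^2/4,\infty)$. We define four shears.
\begin{enumerate}
\item $S^1$ stores $\gamma(v_1^2)v_1$ twice in $z$.
\item $S^2$ reads the contents $b,b'$ of these slots and puts $\gamma_2=\gamma(z_1^2+bb')$. It stores each $\gamma_2z_k$, $0\le k\le N$, twice in $v$.
\item $S^3$ forms $\hat w\in E_N^2$ from $\Pi_Nv$ and the first copies stored by $S^2$. It puts $\gamma_3=\gamma(v_1^2+cc')$, where $c,c'$ are the two copies with $k=1$. It adds $\gamma_3\Xi^z(\hat w)$ to $z$, stores the coefficients of $\gamma_3\Xi^v(\hat w)$ in $z$, and stores both entries of $\gamma_3\hat w_1$ twice in $z$.
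\item $S^4$ reads the two copies $d,d'$ of the last vector and puts $\gamma_4=\gamma(\langle d,d'\rangle)$. It adds to $v$ the polynomial whose coefficients were stored by $S^3$, multiplied by $\gamma_4$.
\end{enumerate}
On the support of each increment, the species being read contains the frequency $1$ or two odd frequencies $l,l+2$. So Lemma~\ref{shear} applies to each shear, with $v$ and $z$ exchanged for $S^2$ and $S^4$. It also applies to their conjugates by heat operators. Hence $\Phi H_\tau S^4S^3S^2S^1H_{4\tau}$ is realizable in time $5\tau$.

Suppose that the slots of $w$ are empty. If $|w_1|\ge\eps$, then $\gamma_2=\gamma_3=\gamma_4=1$ and $\hat w=\Pi_Nw$. If $|w_1|<\eps$, then $|\hat w_1|<\eps$ and $\Xi(\hat w)=0$. In both cases $S^4S^3S^2S^1w$ agrees with $w+\Xi\Pi_Nw$ outside the slots. Now translate all slots by a large even integer. The formulas for the coefficients do not change. In the limit, $H_{4\tau}$ empties the slots beforehand and $H_\tau$ empties them afterwards. So the realizable maps converge to \eqref{target} in $C^1$ on balls. \qed

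\section{A stable pattern determined by its range}\label{s:pattern}

The clock will see the other two species only through their pointwise values. We therefore need a stable pattern with property (ii) below.

\begin{proposition}\label{pattern}
There are $F_0\in C_c^\infty(\R^2;\R^2)$ and steady states $W^+=(V,Z)\in\cE^2$ and $W^-=\cR W^+$ of
\begin{equation}\label{F0}
w_t=w_{xx}+F_0(w),
\end{equation}
with $V'<0$ on $(0,\pi)$ and $V''\ne0$ at $0$ and $\pi$, such that the following hold.
\begin{itemize}
\item[(i)] The states $W^\pm$ are linearly stable in $X_2$. On the whole line their spectrum lies in $\{\operatorname{Re}\lambda\le0\}$.
\item[(ii)] For any $t_1,\eta>0$, the arc $\Gamma=W^+([0,\pi])$ has a neighborhood $\cO$ with this property: a solution of \eqref{F0} with values in $\overline\cO$ for $0\le t\le t_1$ stays within $\eta$ of $W^+$ or $W^-$ for all $t\ge t_1$.
\end{itemize}
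\end{proposition}

\begin{proof}
If $V\in\cE$ is as in the statement, then every element of $\cE$ is a smooth function of $V$, by Whitney's theorem on even functions \cite{Whi}. Define $f$ by $f(V)=V''-V''''$. Put $Z=-V''$, and let $F_0(v,z)=(z,-z-f(v))$ near $\Gamma$. Then $W^+$ is a steady state. With $s=-V'$ we have $f'(V)=(s''-s'''')/s$. Consider on $H^2(0,\pi)$ the form
\[
Q(\phi)=\int_0^\pi\big(|\phi''|^2+|\phi'|^2+f'(V)|\phi|^2\big)\,dx+\Big[2\,\frac{s'''-s'}{s'}\operatorname{Re}(\phi\,\overline{\phi'})\Big]_0^\pi .
\]
Since $s=s''=0$ at the endpoints, integration by parts shows that $s$ lies in the kernel of $Q$.

We choose $V$ so that $Q$ is coercive on the hyperplane $\{\phi'(0)=0\}$. Let $Q^0$ be the form belonging to $s=\sin x$. On functions that vanish at both endpoints it is diagonal in the sine basis, with symbol $j^4+j^2-2$. So it is nonnegative there and vanishes only on multiples of $\sin x$. It follows that $Q^0(\phi)+\mu(|\phi(0)|^2+|\phi(\pi)|^2)$ is coercive on the hyperplane for some large $\mu$. Pick $\psi\in C_c^\infty(0,1)$ with $\int\psi''''(y)y^{-1}dy=24\int\psi(y)y^{-5}dy=-\mu$, and let
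\[
s(x)=\sin x+h^4\psi(x/h)+h^4\psi((\pi-x)/h).
\]
Then $f'(V)+2$ is supported within $h$ of the endpoints. At distance $hy$ from an endpoint it equals $-\psi''''(y)/(hy)+O(h)$. Hence $Q$ converges in norm, as $h\to0$, to the coercive form just found. Fix a small $h$.

All these conditions are open in $\cE$, so we may take $V\in E_N$ with $N\ge4$. For each $x$ the map $V\mapsto(V''(x),V''''(x))$ sends $E_N$ onto $\R^2$. After a further perturbation, $V''$ and $V''''$ therefore have no common zero.

(i) As $s'(0)\neq0$, we have $Q\ge0$, with equality only on multiples of $s$. The first component $\phi\ne0$ of an eigenfunction solves $(\lambda+1-\partial_x^2)(\lambda-\partial_x^2)\phi+f'(V)\phi=0$. Under Neumann conditions this gives
\[
\lambda^2\|\phi\|_{L^2}^2+\lambda\big(\|\phi\|_{L^2}^2+2\|\phi'\|_{L^2}^2\big)+Q(\phi)=0 .
\]
All three coefficients are positive, so $\operatorname{Re}\lambda<0$. For a Bloch eigenfunction on the line, the same identity holds on $(-\pi,\pi)$ with last term $Q(\phi)+Q(\phi(-\,\cdot))\ge0$, because the boundary terms cancel. Thus $\operatorname{Re}\lambda\le0$.

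(ii) By stability and parabolic compactness, it suffices to show that a solution with values in $\Gamma$ for $0<t\le t_1$ equals $W^+$ or $W^-$ at one of these times. Write $Z=g(V)$ and $V'^2=\sigma(V)$. Substituting $z=g(v)$ in \eqref{F0} gives $g''(v)v_x^2=(gg'+g+f)(v)$. This holds for $V$ as well, so
\[
g''(v)\big(v_x^2-\sigma(v)\big)=0 .
\]
The function $g$ is analytic in the interior of the range of $V$. It is not affine, since otherwise $V''''$ would be a multiple of $V''$. So $g''$ has at most countably many zeros in that range.

Suppose $v(\cdot,t)$ is nonconstant for some $t$. By continuity, $v_x^2=\sigma(v)$ on a maximal interval where $v_x\ne0$. Since $\sigma$ vanishes only at the extreme values of $V$, this interval has length $\int\sigma^{-1/2}dv=\pi$. Hence $v(\cdot,t)$ is $V$ or $\cR V$. Otherwise $v=v(t)$ takes values in the countable zero set of $g''\sigma$, and so it is constant. Then $z=f(v)=0$ at a point of $\Gamma$, which gives a common zero of $V''$ and $V''''$. This has been excluded.
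\end{proof}

\section{Amplifying inhomogeneity via a hyperbolic attractor}\label{s:model}

\subsection{The planar map}

We use Plykin's attractor \cite{Ply}, built from Smale's derived-from-Anosov map as in \cite[\S17.2]{KH}. We recall the construction because we need its expansion rates.

\begin{lemma}\label{plykin}
There are constants $C_0,R_0\ge1$, a compact set $\cN$ and points $p_1,p_2,p_3\notin\cN$, all in the disc $\{|m|<R_0\}\subset\R^2$, and nonzero covectors $\ell_m$, $m\in\cN$, defined and continuous up to sign, with the following property. For arbitrarily large $T$ there is a smooth orientation-preserving diffeomorphism $\Phi$ of $\R^2$ such that:
\begin{itemize}
\item[(i)] $\Lip\Phi\le C_0e^{3T}$ and $|\Phi(m)|\le\max\{R_0,|m|/2\}$;
\item[(ii)] $\Phi(p_i)=p_i$ and $D\Phi(p_i)=e^{3T}I$, every other orbit enters $\cN$, and $\Phi(\cN)\subset\operatorname{int}\cN$;
\item[(iii)] for $m\in\cN$ we have $\ell_{\Phi(m)}D\Phi(m)=\pm e^{3T/2}\ell_m$ and $|D\Phi(m)h|\le C_0\big(e^{3T/2}|\ell_mh|+e^{T/4}|h|\big)$.
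\end{itemize}
\end{lemma}

\begin{proof}
The automorphism $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ of $\R^2/\Z^2$ has eigenvalues $\lambda=3+2\sqrt2$ and $\lambda^{-1}$, and fixes the four half-integer points. Let $(\xi,\eta)$ be orthonormal eigencoordinates centered at any of them. Let $f$ be the automorphism preceded, near each of the four points, by the time-$(2\log\lambda)$ map of $\dot\xi=0$, $\dot\eta=\eta\psi(\xi^2+\eta^2)$. Here $\psi$ is a nonincreasing cutoff with small support, equal to $1$ near $0$.

Locally $f(\xi,\eta)=(\lambda\xi,s\eta)$, where $s=s(\xi,\eta)$ equals $\lambda$ near the center and is nonincreasing in $|\xi|$ and in $|\eta|$. In particular $0<\partial_\eta(s\eta)\le s$. Put $\mu=\lambda^{1/6}$. By monotonicity, $f^{-1}$ maps $\{s\ge\mu\}$ into itself and divides the distance to the center by at least $\mu$. Let $\cN$ be the complement of four small open round discs on which $s=\lambda$. Then $f(\cN)\subset\operatorname{int}\cN$, and an orbit starting in $\cN$ visits $\{s\ge\mu\}$ a bounded number of times. Elsewhere $Df$ is triangular, with diagonal entries $\lambda$ and a number in $(0,\mu]$. Hence on $\cN$
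\[
d\xi\circ Df^k=\lambda^kd\xi,\qquad |Df^kh|\le C\big(\lambda^k|d\xi(h)|+\mu^k|h|\big).
\]

The quotient of the torus by $\pm1$ is a sphere, with charts $\zeta=(\xi+i\eta)^2$ at the four points. The map $f$ descends to a diffeomorphism, which is $\zeta\mapsto\lambda^2\zeta$ in these charts. Remove one of the points and identify the rest with $\R^2$, using $1/\zeta$ near infinity. Let $\Phi$ be the $k$th iterate, $T=\frac23k\log\lambda$ and $\ell=\pm d\xi$. This gives (ii), (iii) and the second part of (i). Every orbit stays in a single disc until it enters $\cN$, so $\Lip\Phi\le C\lambda^{2k}$.
\end{proof}

\subsection{The model period map}

The map $\Phi H_T$ amplifies the first cosine mode of an almost homogeneous state and damps all higher modes. We modify it once the first mode reaches a small size $\eps$.

Put $R=R_0+10$, and fix $m_*\in\R^2$ with $|m_*|=R_0+4$. Affine changes of the dependent variables preserve equal diffusion. After such a change we may assume that the pattern of Proposition~\ref{pattern} is $W^+=m_*+\eps\widetilde W$, where $\widetilde W$ is independent of $\eps$ and $\widetilde W_1=(6,0)$. For small $\eps$, both $\Gamma$ and the support of $F_0$ then lie in the open unit disc about $m_*$. Define
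\[
W^\alpha=\tfrac12(W^++W^-)\cos^2\alpha+\tfrac12(W^+-W^-)\cos\alpha+6\eps\sin\alpha\,(0,\cos x).
\]
Then $W^0=W^+$ and $W^{\alpha+\pi}=\cR W^\alpha$, and the first cosine coefficient of $W^\alpha$ is $6\eps(\cos\alpha,\sin\alpha)$. Choose a smooth odd function $\kappa$ with $\kappa(\alpha+\pi)=\kappa(\alpha)+\pi$, such that $\kappa=0$ near $0$, $0\le\kappa(\alpha)<\alpha$ on $(0,\pi/2)$, and $\kappa'(\pi/2)>1$.

We write states as
\[
w=m+\eps(a\cos x+r),\qquad a=|a|(\cos\alpha,\sin\alpha),
\]
where $m,a\in\R^2$ and $r$ contains only frequencies $j\ge2$. Let $O(m)$ be the orthogonal factor in the polar decomposition of $D\Phi(m)$. It is the rotation by a smooth angle $\vartheta\colon\R^2\to\R$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\chi_j=\chi(|a|-j)$, set
\begin{equation}\label{model}
\begin{split}
\cP(w)&=(1-\chi_3)\big[\Phi\circ H_Tw+3\eps\chi_1O(m)a\cos x\big]+\chi_3W^{\alpha'},\\
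\alpha'&=(1-\chi_4)(\alpha+\vartheta(m))+\chi_4\kappa(\alpha).
\end{split}
\end{equation}
Since $m$ and $a$ can be read off from $H_Tw$, we have $\cP=\cQ H_T$ with $\cQ$ as in Theorem~\ref{real}. For small $\eps$ we have $\cQ(B_{R+1})\subset B_{R-2}$. Let
\[
\cW=\{w\in B_R:\|\cP(w)\|<R_0+1\}.
\]

A \emph{$\delta$-orbit} is a sequence with $\|w^{k+1}-\cP(w^k)\|\le\delta$. To measure the exceptional orbits we use the following notion.

\begin{definition}
A subset $\cS$ of a Banach space is \emph{thin} if $J^{-1}(\cS)$ is null for every nondegenerate Gaussian measure on $X_n$, whenever $J$ is a $C^1$ map on an open subset of $X_n$ whose derivative has dense range at every point.
\end{definition}

The Cameron--Martin space of such a measure is dense, and translations by its elements preserve null sets. By Fubini's theorem, a Borel set is null if it meets every translate of some finite-dimensional subspace of the Cameron--Martin space in a Lebesgue null set. In particular, $C^1$ submanifolds of positive finite codimension are thin.

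We will use the stable manifold theorem in the following form. A hyperbolic fixed point with a nontrivial finite-dimensional unstable space has a neighborhood such that, for every $C^1$-close map, the orbits staying in that neighborhood lie on such a submanifold. The same holds for steady states of \eqref{RD}; see \cite{Hen}.

\begin{theorem}\label{dyn}
Let $T$ in Lemma~\ref{plykin} be large enough, and let $M$ be a linear operator with $\|M\|\le1/2$ on a Banach space $Y$. For small $\eps$ there are closed sets $\cZ_0,\dots,\cZ_5\subset\cW$ such that the following hold for all small $\delta>0$.
\begin{itemize}
\item[(i)] $\cP(w)=W^\pm$ whenever $\|w-W^\pm\|\le2\delta$.
\item[(ii)] Every $\delta$-orbit in $B_R$ either comes within $\delta$ of $W^+$ or $W^-$, or eventually stays in one $\cZ_i$.
\item[(iii)] Let $\widetilde\cP$ be $\delta$-close in $C^1$ to $\cP\times M$ on $\cW\times\{y\in Y:\|y\|<1\}$. For each $i$, the points whose $\widetilde\cP$-orbits stay in $\cZ_i\times\{\|y\|\le\delta\}$ form a thin set.
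\end{itemize}
\end{theorem}

\begin{proof}
For $|a|\ge5$ we have $\cP(w)=W^{\kappa(\alpha)}$, which gives (i). We take $\delta\le\eps^2$, so that errors of size $\delta$ are $O(\eps)$ in the coordinates $(m,a,r)$. Primes denote the next term of a $\delta$-orbit.

(ii) If $\chi_3<1$, then $|a|\le4$. Since $\|H_Tr\|\le Ce^{-4T}\|r\|$, Lemma~\ref{plykin}(i) gives $\|r'\|\le Ce^{-T}\|r\|+C_T$ in all cases. For large $T$ we therefore have $\|r\|\le C_1$ eventually, with $C_1$ independent of $\eps$. On bounded sets of $(m,a,r)$, the bracket in \eqref{model} is $O(\eps)$-close in $C^1$ to
\begin{equation}\label{P0}
\cP^0(m,a,r)=\big(\Phi(m),\;e^{-T}D\Phi(m)a+3\chi_1O(m)a,\;D\Phi(m)H_Tr\big).
\end{equation}

We claim that $|a|\ge2$ implies $|a'|>5$. For $|a|\ge4$ this is clear, as $\chi_3=1$. For $2\le|a|\le4$, let $\omega=O(m)a/|a|$. Then $W^{\alpha'}$ has $a$-coordinate $6\omega$. Since $O(m)^\top D\Phi(m)$ is positive definite, the $a$-coordinate of \eqref{P0} has inner product at least $3|a|\ge6$ with $\omega$. Thus $\langle a',\omega\rangle\ge6-O(\eps)$, as claimed.

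So either $|a|>5$ eventually, or $|a|<2$ eventually. In the first case the angles follow $\kappa$, with errors that vanish with $\delta$. They reach the intervals on which $\kappa$ equals $0$ or $\pi$ modulo $2\pi$, unless they stay near one of $\pm\pi/2$. The states $W^{\pm\pi/2}\in\cW$ are hyperbolic fixed points of $\cP$, with the single nonzero multiplier $\kappa'(\pi/2)>1$. Let $\cZ_4$ and $\cZ_5$ be small closed balls about them.

In the second case the means follow $\Phi$ with errors $O(\eps)$. By Lemma~\ref{plykin}(ii) they eventually stay in $\cN$, or else in a prescribed small neighborhood of one $p_i$. If they stay in $\cN$, the $\delta$-orbit ends in
\[
\cZ_0=\{m\in\cN,\ |a|\le2,\ \|r\|\le C_1\}.
\]
Near $p_i$ we have $|a'|\ge2|a|-O(\eps)$ and $\|r'\|\le\frac12\|r\|+O(\eps)$. So $a$ and $r$ are eventually $O(\eps)$. For $i=1,2,3$, let $\cZ_i$ be a small closed ball, independent of $\eps$ in these coordinates, about $(p_i,0,0)$. This is a hyperbolic fixed point of $\cP^0$, with multipliers $e^{(3-j^2)T}$. For small $\eps$, the convex hull of each of $\cZ_0,\dots,\cZ_3$ lies in $\cW$.

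(iii) For $i\ge1$ this is the stable manifold theorem. For $i=0$, let $\cS$ be the closed set in question. We show that $\widetilde\cP$ expands area faster than $\cS$ has room for. Write $\zeta=(m,a,r,y)$. On tangent vectors $h=(\dot m,\dot a,\dot r,\dot y)$ put
\[
\|h\|=K|\dot m|+|\dot a|+\|\dot r\|+\|\dot y\|,\qquad \Lambda_mh=(K\ell_m\dot m,\ell_m\dot a)\in\R^2 .
\]
Take $K$ large in terms of $T$, so that the $m$-derivatives of the last two components of \eqref{P0} have norm at most one. Let $A=\pm\diag(e^{3T/2},e^{T/2})$, with the sign from Lemma~\ref{plykin}(iii). By that lemma, the derivative $D$ of $\cP^0\times M$ over $\cZ_0$ satisfies
\begin{equation}\label{cone}
|\Lambda_{\Phi(m)}Dh-A\Lambda_mh|\le C\|h\|,\qquad \|Dh\|\le C|A\Lambda_mh|+Ce^{T/4}\|h\| .
\end{equation}
Here $C$ is independent of $T$ and $K$. We enlarge it so that it also bounds the norms of $\Lambda_m$ and of a right inverse of $\Lambda_m$.

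Call $\Omega\subset\cS$ a \emph{plaque}, with base point $\hat\zeta\in\Omega$ of mean $\hat m$, if $\Lambda=\Lambda_{\hat m}$ satisfies
\[
\operatorname{diam}\Lambda\Omega\le1,\qquad \|\zeta-\zeta'\|\le4C|\Lambda(\zeta-\zeta')|\quad\text{for }\zeta,\zeta'\in\Omega .
\]
Its \emph{area} is the outer Lebesgue measure of $\Lambda\Omega$. Let $\mathfrak a<\infty$ be the supremum of the areas of all plaques.

On a plaque, $m$ varies by at most $4C/K$. Take $K$ large and then $\eps$ small. For $\zeta,\zeta'\in\Omega$ put $h=\zeta-\zeta'$, $h^+=\widetilde\cP\zeta-\widetilde\cP\zeta'$ and $\Lambda^+=\Lambda_{\Phi(\hat m)}$. By \eqref{cone} and the mean value theorem,
\[
|\Lambda^+h^+-A\Lambda h|\le8C^2|\Lambda h|,\qquad \|h^+\|\le C|A\Lambda h|+8C^2e^{T/4}|\Lambda h| .
\]
Since $|A\Lambda h|\ge e^{T/2}|\Lambda h|$, this has three consequences for large $T$.
\begin{enumerate}
\item We have $\|h^+\|\le3C|\Lambda^+h^+|$.
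\item The induced map $\Lambda\Omega\to\Lambda^+\widetilde\cP\Omega$ is $A\circ(\id+g)$ with $\Lip g\le1/2$. So it multiplies outer measure by at least $e^{2T}/4$.
\item The set $\Lambda^+\widetilde\cP\Omega$ has diameter at most $2e^{3T/2}$. Its second coordinate is bounded by $2C$, because $|a|\le2$ on $\cS$. So it is covered by $C'e^{3T/2}$ squares of diameter $1/2$, with $C'$ independent of $T$.
\end{enumerate}
Consider the part of $\widetilde\cP\Omega$ lying over one square, and choose any base point in it. Its mean is close to $\Phi(\hat m)$. So, up to sign, its projection differs from $\Lambda^+$ on each $h^+$ by at most $\frac14|\Lambda^+h^+|$. This part is therefore a plaque, and its image under $\Lambda^+$ has outer measure at most $2\mathfrak a$. We conclude that $\frac14e^{2T}\mathfrak a\le2C'e^{3T/2}\mathfrak a$. For large $T$ this forces $\mathfrak a=0$.

Finally, let $J$ be as in the definition of a thin set, and let $J(u^0)\in\cS$ have mean $m$. Choose two Cameron--Martin vectors whose images under $DJ(u^0)$ are close to the columns of the right inverse of $\Lambda_m$. Intersect a small ball about $u^0$ with any plane parallel to these vectors. On this disc $\Lambda_mJ$ is bi-Lipschitz, and the image of the disc meets $\cS$ in a plaque or not at all. So the disc meets $J^{-1}(\cS)$ in a Lebesgue null set. Countably many such balls cover $J^{-1}(\cS)$, which is therefore null.
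\end{proof}

\section{Convergence of typical solutions to the pattern}\label{s:auto}

We now construct the autonomous system, first for $n=3$. The parameters are chosen in the order $T,\eps,\delta,t_1,\cO,\delta',(F,t_0),\rho,\eta,d,d'$.

\subsection{The nonlinearity}

Apply Theorem~\ref{dyn} with $Y=\{y\in X_1:\bar y=0\}$ and $M=H_T$. Take $\delta$ so small that a solution of \eqref{F0} with a small bounded forcing term, if it stays within $\delta$ of $W^\pm$, is eventually within a multiple of the size of the forcing from $W^\pm$.

The closure of $\cP(B_R)$ is compact. Choose $t_1\in(0,1)$ so that solutions of \eqref{F0} starting in some neighborhood of this set move by less than $\delta/4$ in time $2t_1$. Let $\cO$, contained in the unit disc about $m_*$, be given by Proposition~\ref{pattern}(ii) for $t_1$ and $\delta/4$. Let $\beta\in C_c^\infty(\cO;[0,1])$ equal $1$ near $\Gamma$. Choose $\delta'<\delta/4$ with two properties. The $\delta'$-neighborhood of $\cP(B_R)$ lies in the neighborhood just used. Solutions of \eqref{F0} that start within $2\delta'$ of $W^\pm$ keep their values in $\{\beta=1\}$, even under a sufficiently small forcing.

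\begin{lemma}\label{F}
There are $t_0\in(0,t_1/2)$, $R_1>R$ and a smooth $F(t,w)$, $T$-periodic in $t$, such that:
\begin{itemize}
\item[(i)] $\langle F,w\rangle<0$ for $|w|\ge R_1$, and $F=-w/T$ for large $|w|$;
\item[(ii)] $F=F_0$ for $|t|\le2t_0$ and $|w|\le R$;
\item[(iii)] for $|s|,|s'|\le2t_0$, the evolution map of \eqref{forced} from time $s$ to time $T+s'$ sends $\overline{B_{R_1}}$ into $B_{R-1}$, and is $\delta'$-close to $\cP$ in $C^1$ on $B_R$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{real}, a compactly supported field acting for $1<t<T$ approximates $\cQ H_{T-1}$ on $B_{R+1}$. Outside a large disc containing its support, add an inward radial field to obtain (i). For $0<t<1$, add a strong inward radial field, compactly supported in $(0,1)\times\{|w|>R\}$. By the maximum principle for $|w|^2$, we can arrange that it brings $\overline{B_{R_1}}$ into $B_{R+1}$ by time $1$. Solutions starting in $B_R$ feel neither addition. Finally add $F_0$ times a cutoff in time that equals $1$ for $|t|\le2t_0$ and vanishes for $|t|\ge3t_0$, modulo $T$. The effects of this term, and of the shifts $s,s'$, tend to zero in $C^1$ as $t_0\to0$.
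\end{proof}

Fix a smooth closed convex plane curve of length one that contains a line segment. Choose a smooth planar vector field, equal to $-\id$ far out, for which this curve attracts every point except one hyperbolic source. Near the curve we require it to read $\dot\theta=1$, $\dot s=-s$, where $\theta$ is the arclength of the nearest point and $s$ is the signed distance. Append the equation $\dot u^3=-u^3$ and call the result $G_*$. It is independent of all other choices.

Put $G_0(u)=G_*(u/T)$. For large $T$ we have $\Lip G_0\le1/2$, and the unit-speed limit cycle $c(\theta)$, $\theta\in\R/T\Z$, may be taken straight for $|\theta|\le2$. The equilibrium $u_*$ of $G_0$ is a hyperbolic, unstable steady state of \eqref{RD}. Let $\nu(\theta)$ be the unit normal to $c$ in its plane. For small $\rho>0$, use the coordinates
\[
u=c(\theta)+\rho v\,\nu(\theta)+\rho z\,e_3,\qquad w=(v,z),
\]
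in a fixed tubular neighborhood of the cycle. They are affine for $|\theta|\le2$, and in them $G_0$ reads $\dot\theta=1$, $\dot w=-w/T$.

Choose $b\in C_c^\infty((-1,1);[0,2])$ with $b(0)=2$, such that $1-b$ has exactly two zeros, both simple. For $0<d<t_0/2$, define $G_{\rho,d}$ in the tubular neighborhood by
\begin{equation}\label{kin}
\dot\theta=1-\beta(w)\,b(\theta/d),\qquad \dot w=F(\theta,w)\qquad(|\theta|\le T/2),
\end{equation}
and let it equal $G_0$ elsewhere. We call the term $\beta b$ the \emph{brake}, and write $G_\rho$ for the field without it. Then $G_{\rho,d}\in\cG_3$ and $|G_\rho-G_0|\le C\rho$. From now on, $G$ is any field within $d'$ of $G_{\rho,d}$ in $C^1$.

\subsection{The behavior of the clock}

A thin brake cannot make the clock $\theta$ inhomogeneous. It can only halt it, in the following sense.

\begin{definition}
A \emph{paused solution} is a pair $(\theta(t),w(x,t))$, defined for all $t\in\R$, with these properties. The function $\theta$ is Lipschitz and nondecreasing, with $\dot\theta=1$ whenever $\theta\notin T\Z$. The function $w$ solves $w_t=w_{xx}+F(\theta(t),w)$, and $|w|\le R_1$. On every time interval where $\theta$ is constant, $w$ takes its values in $\overline\cO$.
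\end{definition}

\begin{lemma}\label{pause}
Fix a neighborhood of $u_*$ in $X_3$, and let $\rho$ be small. Given $\eta>0$, the following holds for all small $d$ and $d'$. Every solution of \eqref{RD} either eventually stays in that neighborhood, or has coordinates $(\theta,w)$ that are uniformly $\eta$-close on $[t-2T,t+2T]$ to some paused solution, for each large $t$.
\end{lemma}

\begin{proof}
Let $d,d'\to0$ along a sequence, and take time translates of solutions by sufficiently late times. The fields are uniformly bounded on a common absorbing ball. So a subsequence converges, with its $x$-derivative locally uniformly and with $u_t,u_{xx}$ weakly in $L^2_{\rm loc}$. The limit is a bounded solution, defined for all $t\in\R$, of
\[
u_t=u_{xx}+G_\rho(u)-h(x,t)\,c'(0).
\]
Here $0\le h\le2$, and $h=0$ almost everywhere outside the set where $\theta\in T\Z$ and $w\in\overline\cO$. On that set $\langle u,c'(0)\rangle$ is constant. The second derivative of an $H^2$ function vanishes almost everywhere on a level set, so
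\begin{equation}\label{level}
h\,\langle u_{xx},c'(0)\rangle=0\quad\text{almost everywhere.}
\end{equation}
In this proof norms are taken in $L^2(0,\pi)$. Using \eqref{level}, $\Lip G_0\le1/2$ and $\|u_x\|\le\|u_{xx}\|$, we get
\[
\tfrac12\tfrac{d}{dt}\|u_x\|^2\le-\tfrac12\|u_{xx}\|^2+C\rho\|u_{xx}\|\le-\tfrac14\|u_x\|^2+C\rho^2 .
\]
Thus $\|u_x\|\le C\rho$ for every such limit.

It follows that, for small $d$ and $d'$, every solution of \eqref{RD} eventually has spatial oscillation $O(\rho)$. Its mean then solves $\frac{d}{dt}\bar u=G_0(\bar u)+O(\rho)$, apart from the brake. The brake acts only when $\bar u$ is close to $c(0)$, and it does not change the distance from $\bar u$ to the cycle. So for small $\rho$ the solution eventually stays either near $u_*$ or well inside the tubular neighborhood.

Now take a limit, as above, of solutions of the second kind. The level sets of the coordinate $\theta$ are planar, so its Hessian satisfies $|D^2\theta(u_x,u_x)|\le C|u_x||\theta_x|$. We have $\theta_t=\theta_{xx}+1-h-D^2\theta(u_x,u_x)$, and $h\theta_{xx}=0$ by \eqref{level}. Hence
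\[
\tfrac12\tfrac d{dt}\|\theta_x\|^2\le-\|\theta_{xx}\|^2+C\|u_x\|\,\|\theta_x\|_{L^\infty}\|\theta_{xx}\|\le-(1-C\rho)\|\theta_{xx}\|^2 .
\]
As the limit is bounded for all $t\in\R$, we obtain $\theta_x\equiv0$. The coordinate $w$ is affine on each level set of $\theta$, so $w_t=w_{xx}+F(\theta(t),w)$. Lemma~\ref{F}(i) and the maximum principle give $|w|\le R_1$. While $\theta$ is constant we have $h=1$, and so $w\in\overline\cO$. Thus every limit is a paused solution, and the lemma follows by contradiction.
\end{proof}

Let $\Sigma\subset X_3$ be the affine hyperplane $\bar\theta=t_0$, defined through the affine coordinates of the straight part. On $\Sigma$ we use the coordinates $(w,y)\in X_2\times Y$, where $y=(\theta-t_0)/\rho$.

\begin{lemma}\label{return}
If $\rho$ is small, and then $d'$ is small, the return map $\widetilde\cP$ to $\Sigma$ after one circuit is defined on $\cW\times\{\|y\|<1\}$. It is $\delta$-close in $C^1$ to $\cP\times H_T$.
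\end{lemma}

\begin{proof}
First consider $G_\rho$, starting at time $t_0$. Use the moving frame $u=c(t)+\rho(y\,c'(t)+v\,\nu(t)+z\,e_3)$. On bounded sets, these coordinates differ from the tubular coordinates $((\theta-t)/\rho,w)$ by a smooth $O(\rho)$ term. They are affine in $u$ for each $t$, so \eqref{RD} becomes
\[
y_t=y_{xx}+O(\rho),\qquad w_t=w_{xx}+F(t,w)+O(\rho).
\]
The errors are functions of $(t,y,w)$, small in $C^1$. The return time solves $t+\rho\bar y(t)=T+t_0$, so it is $T+t_0+O(\rho)$ in $C^1$. The new value of $y$ is $y-\bar y$ at that time. Lemma~\ref{F}(iii) now shows that the return map of $G_\rho$ is $\delta/2$-close to $\cP\times H_T$.

These solutions meet $\{|\theta|\le d\}$, modulo $T$, only for $|t-T|\le t_0$. At those times $|w|<R_0+2$, by the definition of $\cW$. So they keep a positive distance from the support of the brake. The lemma follows from the $C^1$ dependence of the semiflow on $G$.
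\end{proof}

It remains to describe the solutions whose clock has stopped. Let $\cV^\pm\subset X_3$ be the set of states with $|\theta|\le t_0$ and $\|w-W^\pm\|\le\delta$.

\begin{lemma}\label{stop}
For almost every small $d$, the following holds if $d'$ is small enough. Every solution that stays in $\cV^\pm$ converges to one of finitely many hyperbolic steady states. Exactly one of them, $\varphi^\pm$, is stable. It is nonconstant, and $\varphi^-=\cR\varphi^+$.
\end{lemma}

\begin{proof}
In $\cV^\pm$ the coordinates are affine, and $w$ solves \eqref{F0} with a forcing that vanishes with $d'$. So $w$ is eventually as close to $W^\pm$ as we wish, and then $\beta(w)=1$. Up to an error that vanishes with $d'$, the clock then solves
\begin{equation}\label{scalar}
\theta_t=\theta_{xx}+1-b(\theta/d).
\end{equation}
The nonconstant steady states of \eqref{scalar} correspond to periodic orbits of $\Theta''+1-b(\Theta)=0$ with half-period $\pi/(j\sqrt d)$, $j\ge1$. Such a state is degenerate only if this number is a critical value of the half-period function. By Sard's theorem, this happens only for a null set of $d$. The two constant states are hyperbolic for all but countably many $d$.

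For the remaining $d$, equation \eqref{scalar} is a gradient system with finitely many steady states in $\{|\theta|\le t_0\}$, all hyperbolic. One constant state $\theta_*$ is stable. The other constant state and all nonconstant states are unstable \cite{Cha}. The gradient structure implies that a solution of a small perturbation of \eqref{scalar}, if it stays in this set, eventually stays in a small neighborhood of one steady state.

For $G_{\rho,d}$, pairing these states with $W^\pm$ gives hyperbolic steady states of \eqref{RD} with block diagonal linearization. Only $(\theta_*,W^\pm)$ is stable. These states persist for $G$, and a solution staying near one of them converges to its continuation. The symmetry follows from the uniqueness of the continuation.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $n=3$. Fix a neighborhood of $u_*$ in which the stable manifold theorem applies, and fix $\rho$ as in Lemmas~\ref{pause} and~\ref{return}. Take $\eta<\min\{t_0/4,\delta',\rho\delta/2\}$ with $(1+\Lip\cP|_{B_R})\eta<\delta/2$. Then choose $d$ and $d'$ as in the three lemmas. The open set in the theorem is the $d'$-neighborhood of $G_{\rho,d}$.

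Consider a solution that does not eventually stay near $u_*$, and lift $\theta$ to $\R$. At late times $\theta$ has spatial oscillation at most $2\eta$. So the brake is not felt when $\bar\theta\in t_0+T\Z$, and $\bar\theta$ crosses these levels only upwards and transversally.

\emph{Finitely many crossings.} We may assume that $t_0-T<\bar\theta<t_0$ at all late times. A paused solution approximating ours on $[t-2T,t+2T]$ must then rest at $\theta=0$ throughout $[t-T,t+T]$. By the choice of $\cO$, it is within $\delta/4$ of $W^+$ or $W^-$ at time $t$. So our solution eventually stays in $\cV^+$ or in $\cV^-$, and Lemma~\ref{stop} applies.

\emph{Infinitely many crossings.} Let $(w^k,y^k)\in\Sigma$ be the late crossings. They satisfy $\|y^k\|\le2\eta/\rho\le\delta$. We claim that no $w^k$ is within $\delta$ of $W^\pm$. Otherwise, by Theorem~\ref{dyn}(i) and Lemma~\ref{F}(iii), the approximating paused solution is within $\delta'$ of $W^\pm$ when its clock next reads $-t_0$ modulo $T$. At that time our solution has $\|w-W^\pm\|\le2\delta'$ and $-2t_0<\theta<0$. As long as $-2t_0\le\theta\le0$, the choice of $\delta'$ keeps $\beta(w)=1$. By \eqref{kin}, the $\theta$-component of $G$ is then positive at $\theta=-2t_0$ and negative at $\theta=0$. The maximum principle confines $\theta$ to this interval forever, which is a contradiction.

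Next, a paused solution arrives at each level $T\Z$ in $B_{R-1}$, by Lemma~\ref{F}(iii). If it has rested there since $t=-\infty$, it lies in $B_{R-1}$ because its values are in $\overline\cO$. This ball is invariant under \eqref{F0}, so $w^k\in B_R$.

Take the paused solution that approximates ours around the crossing $k+1$. Its last pause was shorter than $t_1$. Otherwise the choice of $\cO$ would put $w^{k+1}$ within $\delta$ of $W^+$ or $W^-$. So the time interval of approximation also contains the crossing $k$. Between the two crossings, the paused solution undergoes a map from Lemma~\ref{F}(iii), followed by \eqref{F0} for a time less than $2t_1$. Therefore
\[
\|w^{k+1}-\cP(w^k)\|\le\delta'+\delta/4+(1+\Lip\cP|_{B_R})\eta\le\delta .
\]
By Theorem~\ref{dyn}(ii), the $w^k$ eventually stay in one $\cZ_i\subset\cW$. There $(w^k,y^k)$ is an orbit of $\widetilde\cP$. By Lemma~\ref{return} and Theorem~\ref{dyn}(iii), it lies in a fixed thin subset of $\Sigma$.

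\emph{Conclusion.} A solution that converges to neither $\varphi^+$ nor $\varphi^-$ must do one of two things. Either it lies, at some integer time, on the local stable manifold of one of finitely many unstable hyperbolic steady states. Or it crosses $\Sigma$ transversally at a point of a fixed thin set.

The derivative of a time-$t$ map of \eqref{RD} has dense range, by backward uniqueness for the adjoint linear equation \cite[\S7.3]{Hen}. The same holds for the map that sends an initial datum to a transversal crossing of $\Sigma$, since its derivative is obtained by projecting along the flow. Countably many such maps, indexed by time intervals with rational endpoints, account for all crossings. So the exceptional initial data form a null set for every nondegenerate Gaussian measure. Their complement is therefore dense. It is open because $\varphi^\pm$ are linearly stable.

For $n>3$, append the equations $\dot u^i=-u^i$, $i>3$, to $G_{\rho,d}$. The new components vanish in the limits of Lemma~\ref{pause}. In Lemma~\ref{return} we divide them by $\rho$ and include them in $y$, where $M$ acts on them as $e^{-T}H_T$. At the steady states they contribute only stable spectrum. The rest of the proof is unchanged.
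\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Every $G\in\cG_n$ points inwards on the boundary of a large ball. For $n\le2$, Morse--Smale fields on this ball are $C^1$-dense among such fields \cite{Pei}. Each of them has a hyperbolic attracting equilibrium or periodic orbit, and having one is an open condition.

An attracting hyperbolic equilibrium is linearly stable for \eqref{RD}, as noted in the introduction. An orbit with period $p$ and multipliers $\mu_i$ has, as a solution of \eqref{RD}, the multipliers $e^{-j^2p}\mu_i$, $j\ge0$. So the multiplier $1$ remains simple and all others lie inside the unit circle. In either case the orbit attracts a neighborhood in $X_n$ \cite[\S5.1, \S8.2]{Hen}. Thus the nonlinearities that form patterns spontaneously are nowhere dense in $\cG_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $G=G_{\rho,d}$. In the affine coordinates of the straight part, $\varphi=(W^+,\theta_*)$.

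(a) The linearization at $\varphi$ is the direct sum of the linearization at $W^+$ and an operator $\partial_x^2-c$ with $c>0$. Apply Proposition~\ref{pattern}(i).

(b) Put $\varphi^s=(W^+,\theta_*+s\psi)$. The residual $\varphi^s_{xx}+G(\varphi^s)$ tends to zero in $\cE^3$ as $s\to0$. So it equals $g_s(V)$, with $V$ from Proposition~\ref{pattern}, where $g_s\in C_c^\infty(\R;\R^3)$ tends to zero in $C^1$. There is an affine function $L$ of $w$ with $L(W^+)=V$. For small $s\ne0$, the field $G-g_s\circ L$ lies in the open set of Theorem~\ref{main}(i), and $\varphi^s$ is its stable pattern. Now take $w$ and $(\theta-\theta_*)/s$ as the three species. The new field is again $-u/T$ plus a bounded term, so it lies in $\cG_3$.

(c) Translate the variables so that a large closed absorbing ball, on whose boundary $G$ points inwards, lies in the open positive orthant. On this ball approximate each $G^i/u^i$ in $C^1$ by a polynomial $P^i$. The field with components $u^iP^i(u)$ is of mass-action form. It agrees on the ball with a smooth field that is $C^1$-close to $G$.
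\end{proof}

\end{document}
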